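\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=160mm,totalheight=247mm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Pl}{\mathfrak P}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Critical connectedness of arithmetical discrete \\ hyperplanes with arbitrary intercept}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
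\maketitle

\begin{abstract}
At its connecting thickness, an arithmetical discrete hyperplane may or may not be connected. The question reduces to normal vectors in the Kraaikamp--Meester set, for which the hyperplane with zero intercept is known to be connected. We prove, in every dimension $d\geq3$, that it is connected for almost every intercept if and only if the fully subtractive algorithm converges strongly at the normal vector. Otherwise, it has infinitely many components for almost every intercept. We decide this alternative by an explicit criterion on the partial quotients, which in dimension three is the divergence of a single series. The same criterion gives the exact growth exponent of the number of components. Individual intercepts are decided by one finite automaton, which does not depend on the normal vector.
\end{abstract}

\section{Introduction}

The subject of this paper is the set of points $p\in\Z^d$ that satisfy $0\leq\langle p,v\rangle+\mu<\omega$, two points being adjacent when they are at distance one. For a given normal vector $v$ and intercept $\mu$, this discrete hyperplane is connected when its thickness $\omega$ is above a threshold, and disconnected when $\omega$ is below it. We ask what happens at the threshold.

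The threshold is computed by the fully subtractive algorithm~\cite{JT09,DJT09}. Berth\'e, Jamet, Jolivet and Proven\c cal~\cite{BJJP} characterized the normal vectors whose critical plane is connected when $d=3$ and $\mu=0$. Domenjoud, Proven\c cal and Vuillon~\cite{DPV14} treated all dimensions, again for $\mu=0$. The essential case is that of the set $\F_d$ studied by Kraaikamp and Meester~\cite{KM95}, on which the algorithm selects every coordinate infinitely often. For $v\in\F_d$ the answer depends on the intercept. Domenjoud, Laboureix and Vuillon~\cite{DLV19} gave a criterion in terms of the expansion of $\mu$ in a numeration system, and showed that a finite automaton recognizes the connected intercepts when the algorithm is periodic. To our knowledge, it was not known for which normal vectors a typical intercept gives a connected hyperplane, nor how many components there are for the other vectors.

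Theorem~\ref{thm:main} answers both questions for every $v\in\F_d$. Write the sequence of coordinates selected by the algorithm as $b_1^{k_1}b_2^{k_2}\cdots$, with $b_{r+1}\neq b_r$. From it we define an integer $\nu(v)$ between $1$ and $d-1$ (Definition~\ref{def:nu}). For almost every intercept, the number of components that meet a cube of side $R$ is of exact order $R^{\nu(v)-1}$, and the hyperplane is connected if $\nu(v)=1$. Moreover, $\nu(v)=1$ if and only if the algorithm converges strongly at $v$. In dimension three, the critical plane is thus almost surely connected if
\[
\sum_{r\,:\,b_{r-1}\neq b_{r+1}}\frac1{k_r}=\infty ,
\]
and it almost surely has infinitely many components if this series converges. We also remove the periodicity assumption of~\cite{DLV19}: in each dimension, one explicit automaton decides all pairs $(v,\mu)$.

In Section~\ref{sec:contr} we describe the components by greedy expansions. A decreasing quadratic form then yields the automaton, together with a short proof of the known result for zero intercept. Section~\ref{sec:bound} is the core of the paper. We show that the measures of the boundaries between components obey exact linear recurrences, and that a weighted sum of these measures is monotone. The increments of this sum control the series that define $\nu(v)$. In Section~\ref{sec:main} we deduce the main theorem, labelling the components by a cocycle with values in a lattice of rank $\nu(v)-1$.

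Note that $\F_3$ is, up to scaling, a linear image of the totally irrational part of the Rauzy gasket, and that critical planes also occur as orbit graphs of systems of isometries in Novikov's problem on plane sections~\cite{DHS}. In that setting, Skripchenko~\cite{S13} found self-similar examples whose typical section is connected. Dynnikov and Skripchenko~\cite{DS} obtained two-ended typical orbits, and sections with infinitely many components, for $1^{k_1}2^{k_2}3^{k_3}1^{k_4}\cdots$ with $k_{r+1}\geq2k_r$. Sufficient conditions for and against the unique ergodicity of the related interval exchanges are given in~\cite{ACFH}. We borrow two devices: the stochastic form of the fully subtractive matrices, due to Avila and Delecroix~\cite{AD}, and a quadratic form used for $d=3$ in~\cite{DHS} to prove rational independence. Our boundary recurrences are in the spirit of~\cite{SAI}, and the definition of $\nu(v)$ is akin to the infinite flow conditions for products of stochastic matrices~\cite{TN}. The proofs below do not depend on these works.

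\section{Basic notions and notation}

\subsection{Discrete hyperplanes}

Let $\A=\{1,\dots,d\}$ and let $(e_j)_{j\in\A}$ be the canonical basis of $\R^d$. ``Measure'' means Lebesgue measure unless otherwise stated.

\begin{defi}[Critical hyperplane]
For a nonzero vector $v\in\R^d_{\geq0}$ and $\mu,\omega\in\R$, let
\[
\Pl(v,\mu,\omega)=\{p\in\Z^d : 0\leq\langle p,v\rangle+\mu<\omega\}.
\]
We call $\langle p,v\rangle+\mu$ the \emph{height} of $p$. Two points are \emph{adjacent} if they differ by some $\pm e_j$. The empty set is not regarded as connected. The \emph{connecting thickness} $\Omega(v,\mu)$ is the infimum of the $\omega$ for which $\Pl(v,\mu,\omega)$ is connected, and the \emph{critical hyperplane} is $\Pl(v,\mu)=\Pl(v,\mu,\Omega(v,\mu))$.
\end{defi}

We put $\Gamma=\Z v_1+\dots+\Z v_d$. Adding an element of $\Gamma$ to $\mu$ translates the hyperplane.

\subsection{Connecting thickness and the fully subtractive algorithm}

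Let $d\geq2$ and $v^{(0)}=v$. If the coordinates of $v^{(n-1)}$ are positive, let $\delta_n$ be the index of a smallest one and let $\theta_n$ be its value. The \emph{fully subtractive algorithm} sets
\[
v^{(n)}_{\delta_n}=\theta_n,\qquad v^{(n)}_j=v_j^{(n-1)}-\theta_n\quad(j\neq\delta_n).
\]
It preserves $\Gamma$, and $\|v^{(n)}\|_1=\|v^{(n-1)}\|_1-(d-1)\theta_n$, so $\sum\theta_n<\infty$. Let $\F_d$ be the set of vectors for which no zero coordinate ever appears and every letter of $\A$ occurs infinitely often in $\delta_1\delta_2\cdots$. For $d=3$ this is, up to the order of the coordinates, the set $\F_3$ of~\cite{BJJP}.

If $v\in\F_d$, then $v^{(n)}\to0$. We set
\[
\Omega_n=\sum_{m>n}\theta_m=\frac{\|v^{(n)}\|_1}{d-1},\qquad
\ell^{(n)}_j=\Omega_n-v_j^{(n)}=\sum_{m>n,\ \delta_m=j}\theta_m>0,
\]
and write $\Omega=\Omega_0$. The following relations will be used constantly:
\begin{equation}\label{eq:basic}
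\sum_j\ell_j^{(n)}=\Omega_n,\qquad
v^{(n)}_j=\sum_{i\neq j}\ell_i^{(n)},\qquad
\ell^{(n-1)}_{\delta_n}=\Omega_n>\theta_n .
\end{equation}
Step $n$ subtracts $\theta_n$ from $\ell_{\delta_n}$ and leaves the other $\ell_j$ unchanged. Every sequence in which all letters occur infinitely often comes from some $v\in\F_d$: run the recurrence for $\ell^{(n)}$ backwards from $\ell^{(N)}=(1,\dots,1)$, normalize, and take a limit point as $N\to\infty$.

The next proposition reduces the problem to $\F_d$. It is essentially known~\cite{JT09,DJT09,DPV14,DLV19}, and we prove it for completeness.

\begin{prop}\label{prop:red}
Apply the algorithm to a nonzero $v\in\R^d_{\geq0}$, deleting zero coordinates when they appear. Suppose that it reaches some $v'\in\F_{d'}$ with $d'\geq2$. Then, for every $\mu$, we have $\Omega(v',\mu)=\|v'\|_1/(d'-1)$, and $\Pl(v,\mu)$ is connected if and only if $\Pl(v',\mu)$ is. This is always the case when $d'=2$. If no such $v'$ is reached, then $\Pl(v,\mu)$ is connected for no $\mu$.
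\end{prop}

\begin{proof}
If $\Gamma$ is discrete, no $v'$ is reached. Moreover $\Pl(v,\mu,\omega)$ is unchanged when $\omega$ decreases slightly, so the infimum is not attained. Assume that $\Gamma$ is dense. A zero coordinate only multiplies the hyperplane by $\Z$, so we may take all $v_j>0$. Put $b=\delta_1$ and $\theta=\theta_1$. We make three observations.

(i) \emph{If $\omega\leq\|v\|_\infty$, then $\Pl(v,\mu,\omega)$ is not connected.} Indeed, it has no edge in the direction of a largest coordinate. If it is nonempty, the differences of its points generate $\Z^d$, by density of $\Gamma$.

(ii) \emph{If $\omega\geq\|v\|_\infty+\theta$, it is connected.} On a lattice line parallel to $e_b$, the heights form a coset of $\theta\Z$. The line meets the hyperplane in a nonempty interval. This interval is joined to the one on the next line in direction $e_j$ exactly when the coset meets $[0,\omega-v_j)$, which here always holds.

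(iii) \emph{$\Pl(v,\mu,\omega)$ is connected if and only if $\Pl(v^{(1)},\mu,\omega-\theta)$ is.} If $\omega\geq2\theta$, both sets meet all lines parallel to $e_b$. The same lines are joined in both, because the cosets are the same and $\omega-v_j=(\omega-\theta)-v^{(1)}_j$. If $\omega<2\theta$, the second set is not connected, by (i). Neither is the first: it is empty, or it is infinite and its points of height in $[\omega-\theta,\theta)$ are isolated.

By (iii), we may perform finitely many steps and assume that no zero appears and that each letter occurs either never or infinitely often. By (i)--(iii),
\[
0\leq\Omega(v,\mu)-\bigl(\theta_1+\dots+\theta_n+\|v^{(n)}\|_\infty\bigr)\leq\theta_{n+1}.
\]
If $v\in\F_d$, this gives $\Omega(v,\mu)=\sum\theta_n$, and (ii) applies when $d=2$. Otherwise, the norm $\|v^{(n)}\|_\infty$ is attained for all $n$ at a fixed letter that never occurs. Then $\Omega(v,\mu)=\|v\|_\infty$, and (i) applies.
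\end{proof}

\emph{From now on, $d\geq3$ and $v\in\F_d$.} We number the coordinates so that $v_d=\|v\|_\infty$. Write $v=M_nv^{(n)}$, where $M_n$ is the product of the matrices of the first $n$ steps. The algorithm \emph{converges strongly} at $v$ if the distance from each column of $M_n$ to the line $\R v$ tends to $0$. Equivalently, $w^{(n)}={}^{\mathrm t}M_nw$ tends to $0$ for every $w\in v^\perp$.

\subsection{Runs and tokens}

Write $\delta_1\delta_2\cdots=b_1^{k_1}b_2^{k_2}\cdots$ with $k_r\geq1$ and $b_{r+1}\neq b_r$. The $r$th \emph{run} ends at step $n_r=k_1+\dots+k_r$, and $n_0=0$. During this run $\theta_n$ has a constant value $t_r$. We put $W_r=\Omega_{n_r}$.

At level $n_r$ we have $\ell_{b_{r+1}}>W_r/2$ by~\eqref{eq:basic}, hence $t_r=W_r-\ell_{b_r}>W_r/2$. Therefore
\begin{equation}\label{eq:runs}
t_r<W_r<2t_r,\qquad W_{r-1}=k_rt_r+W_r,\qquad W_r\leq\tfrac23W_{r-1},\qquad k_rt_r\geq\tfrac13W_{r-1}.
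\end{equation}
Also $k_rt_r<t_{r-1}$ for $r\geq2$, since the coordinate of index $b_{r-1}$ stays positive during run $r$.

\begin{defi}[Tokens, blocks]\label{def:nu}
Place $d-1$ distinct \emph{tokens} on the letters of $\A\setminus\{b_1\}$, one on each. For $r\geq2$, the $r$th move slides the token lying on $b_r$ to the empty letter $b_{r-1}$. Call this token $T_r$. Join two distinct tokens $\tau,\tau'$ by an edge if
\[
\sum_{r\,:\,\{T_r,T_{r+1}\}=\{\tau,\tau'\}}\frac1{k_r}=\infty .
\]
The connected components of this graph are called \emph{blocks}, and $\nu(v)$ is their number.
\end{defi}

We denote by $\pi_r(\tau)\in\A\setminus\{b_r\}$ the position of $\tau$ after the $r$th move, $\pi_1$ being the initial position. Each token moves infinitely often, and $T_r=T_{r+1}$ if and only if $b_{r-1}=b_{r+1}$.

\begin{exam}\label{ex:nu}
Suppose that a finite word containing all the letters occurs infinitely often in $\delta_1\delta_2\cdots$. Every token moves during each occurrence. Hence any partition of the tokens into two nonempty parts separates $T_r$ from $T_{r+1}$ for infinitely many $r$ with bounded $k_r$, and $\nu(v)=1$.

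On the other hand, the sequence $(T_r)$ can be prescribed freely, provided every token appears infinitely often. Fix a partition of the tokens, and let every pair of tokens occur consecutively infinitely often. Put $k_r=1$ if $T_r$ and $T_{r+1}$ lie in the same part, and $k_r=r^2$ otherwise. The blocks are then the given parts. So $\nu$ takes all the values $1,\dots,d-1$.
\end{exam}

\section{Generating components by contractions}\label{sec:contr}

\subsection{Greedy expansions}

For $z\in\R^d$, put
\[
s(z)=\sum_jz_j,\qquad Q(z)=\sum_jz_j^2-s(z)^2=-2\sum_{i<j}z_iz_j .
\]
Let $\Phi_{b,\eta}(z)$ be obtained from $z$ by replacing $z_b$ with $s(z)-\eta$. Then
\begin{equation}\label{eq:phi}
\langle\Phi_{\delta_n,\eta}(z),v^{(n)}\rangle=\langle z,v^{(n-1)}\rangle-\eta\theta_n ,
\end{equation}
and $w^{(n)}=\Phi_{\delta_n,0}(w^{(n-1)})$. We also have
\begin{equation}\label{eq:mean}
s(z)=\frac{\langle z,v^{(n)}\rangle}{\Omega_n}+\sum_j\frac{\ell_j^{(n)}}{\Omega_n}\,z_j ,
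\end{equation}
where the last sum is a convex combination of the $z_j$.

\begin{lemm}\label{lem:Q}
\begin{enumerate}
\item Let $z\in\Z^d$, $\eta\in\{-1,0,1\}$ and $u=s(z)-z_b$. Then $Q(\Phi_{b,\eta}(z))\leq Q(z)$, with equality if and only if $u\in\{0,\eta\}$.
\item For $w\in v^\perp$, the sequence $\|w^{(n)}\|_\infty$ is nonincreasing.
\item The coordinates of $v$, and hence of every $v^{(n)}$, are rationally independent.
\end{enumerate}
\end{lemm}

\begin{proof}
The map $\Phi_{b,\eta}$ adds $u-\eta$ to $z_b$, so it subtracts $2u(u-\eta)\geq0$ from $Q$. The second claim follows from~\eqref{eq:mean}. If $w\in v^\perp\cap\Z^d$, the integers $Q(w^{(n)})$ are bounded and nonincreasing, hence eventually constant. Then $u=0$ at all late steps, and $w^{(n)}$ is eventually a constant vector $z$. Since every letter occurs infinitely often, $z_j=s(z)$ for all $j$. Thus $z=0$ and $w=0$.
\end{proof}

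Let $I_n=[0,\Omega_n)$. Let $G_n$ be the graph on $I_n$ whose edges of type $j$ are the pairs $\{x,x+v_j^{(n)}\}$ with $0\leq x<\ell_j^{(n)}$. We write $x\sim y$ if $x$ and $y$ are connected in $G_0$. By Lemma~\ref{lem:Q}, the height identifies $\Pl(v,\mu)$ with the subgraph of $G_0$ induced on $(\mu+\Gamma)\cap I_0$.

Define $f_n:I_{n-1}\to I_n$ by $f_n(x)=x-\theta_n$ if $x\geq\theta_n$, and $f_n(x)=x$ otherwise. For $x\in I_0$, put $x_0=x$ and $x_n=f_n(x_{n-1})=x_{n-1}-\eps_n(x)\theta_n$. The $\eps_n(x)\in\{0,1\}$ are the \emph{greedy digits} of $x=\sum\eps_n(x)\theta_n$. Expansions in the base $(\theta_n)$ underlie~\cite{DPV14,DLV19}.

\begin{lemm}\label{lem:contr}
Two points of $I_n$ are connected in $G_n$ if and only if they are connected in $G_0$. For $x,y\in I_0$ we have $x\sim x_n$ for all $n$. Moreover, $x\sim y$ if and only if $x_n=y_n$ for all large $n$.
\end{lemm}

\begin{proof}
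The map $f_n$ is onto, and each fibre is a point or an edge of type $\delta_n$. It maps all other edges of $G_{n-1}$ bijectively onto the edges of $G_n$, and preserves their type. So $f_n$ induces a bijection between components. For $x\in I_n$, the point $f_n(x)$ is equal or adjacent to $x$ in $G_n$. The first two claims follow by induction.

Consider an edge of type $j$ with lower end $x$. The positive number $\ell_j-x$ is preserved from one level to the next as long as the edge is not contracted. Since $\ell^{(n)}_j\to0$, every edge is eventually contracted. This proves the last claim.
\end{proof}

If $y-x\in\Gamma$, define $z^{(n)}=z^{(n)}(x,y)\in\Z^d$ by $y_n-x_n=\langle z^{(n)},v^{(n)}\rangle$. By~\eqref{eq:phi},
\begin{equation}\label{eq:rec}
z^{(n)}=\Phi_{\delta_n,\eta_n}(z^{(n-1)}),\qquad\eta_n=\eps_n(y)-\eps_n(x).
\end{equation}

\begin{lemm}\label{lem:bounded}
We have $|s(z^{(n)})|\leq\|z^{(n)}\|_\infty$, and $\|z^{(n)}\|_\infty$ is nonincreasing.
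\end{lemm}

\begin{proof}
By~\eqref{eq:mean}, the integer $s(z^{(n)})$ is at distance less than $1$ from a convex combination of the coordinates of $z^{(n)}$. Similarly, $z^{(n)}_{\delta_n}$ differs from a convex combination of the coordinates of $z^{(n-1)}$ by
\[
\Bigl(\frac{y_{n-1}}{\Omega_{n-1}}-\eps_n(y)\Bigr)-\Bigl(\frac{x_{n-1}}{\Omega_{n-1}}-\eps_n(x)\Bigr).
\]
Both brackets lie in $[\theta_n/\Omega_{n-1}-1,\theta_n/\Omega_{n-1})$, so their difference has modulus less than $1$.
\end{proof}

\subsection{Individual intercepts}

Let $X=[0,v_d)$, identified with $\R/v_d\Z$. For $a\in\Z^{d-1}\times\{0\}$, which we identify with $\Z^{d-1}$, let $\rho_a$ be the rotation of $X$ by $\langle a,v\rangle$. Each point of $I_0$ is connected to its residue modulo $v_d$. Hence, with $x=\mu\bmod v_d$,
\begin{equation}\label{eq:naive}
\Pl(v,\mu)\text{ is connected}\iff x\sim\rho_ax\ \text{ for all }a\in\Z^{d-1}.
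\end{equation}
The case $\mu=0$ of the next proposition is the result of~\cite{BJJP,DPV14}.

\begin{prop}\label{prop:zero}
The hyperplane $\Pl(v,\mu)$ is connected for $\mu\in\Gamma$, and for a residual set of $\mu\in\R$. It is not connected for $\mu\in\Omega+\Gamma$.
\end{prop}

\begin{proof}
Let $y\in\Gamma\cap I_0$ and $z^{(n)}=z^{(n)}(0,y)$, so that $\eta_n\in\{0,1\}$. By Lemmas~\ref{lem:Q} and~\ref{lem:bounded}, $Q(z^{(n)})$ is eventually constant. From then on $u\in\{0,\eta_n\}$ at each step, so no coordinate increases. Hence $z^{(n)}$ is eventually a constant vector $z$, and $s(z)-z_j\in\{0,1\}$ for all $j$. Summing over $j$ gives $s(z)\in\{0,1\}$, and then $z=0$ or $z=e_j$ for some $j$. In both cases $y\sim0$.

For each $a$, the set of $x$ with $x\sim\rho_ax$ thus contains the dense set $\Gamma\cap X$. It contains a right neighbourhood of each of its points, since a finite path can be shifted slightly to the right. So its interior is dense, and~\eqref{eq:naive} gives the second claim.

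Finally, $\ell^{(0)}_1$ and $\ell^{(0)}_2$ belong to $\Omega+\Gamma$. By~\eqref{eq:basic}, their successive remainders are $\ell_1^{(n)}\neq\ell_2^{(n)}$, so they are not connected.
\end{proof}

\begin{defi}[The automaton $\mathcal B_d$]
The states of $\mathcal B_d$ are the vectors $e_i-e_j$ and $\pm(e_i+e_k-e_j)$, with distinct indices. There is a transition from $z$ to $z'$, labelled $(b,\eps)\in\A\times\{0,1\}$, when $z'_j=z_j$ for all $j\neq b$ and $\eps+s(z)-z'_b\in\{0,1\}$.
\end{defi}

\begin{prop}\label{prop:auto}
Let $\mu\in I_0$. Then $\Pl(v,\mu)$ is not connected if and only if, for some $m$, the sequence $(\delta_n,\eps_n(\mu))_{n>m}$ labels an infinite path of $\mathcal B_d$.
\end{prop}

\begin{proof}
Suppose that $\Pl(v,\mu)$ is not connected. By~\eqref{eq:naive}, there are $x,y\in X$ and $j<d$ with $x\sim\mu$, $y\not\sim\mu$ and $y=\rho_{\pm e_j}x$. These points are not adjacent, so $z^{(0)}(x,y)=\pm(e_j-e_d)$. Consequently $z^{(n)}\in\{-1,0,1\}^d$, $|s(z^{(n)})|\leq1$ and $Q(z^{(n)})\leq2$. Thus $z^{(n)}$ has at most three nonzero coordinates. It has at least two, because $x_n\not\sim y_n$. So it is a state. By~\eqref{eq:rec}, these states form a path labelled by the digits of $x$, which eventually agree with those of $\mu$.

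Conversely, let $(z^{(n)})_{n\geq m}$ be such a path. Put $\eps_n=\eps_n(\mu)$ and
\[
\eps'_n=\eps_n+s(z^{(n-1)})-z^{(n)}_{\delta_n}\in\{0,1\},\qquad y=\sum_{n>m}\eps'_n\theta_n\in[0,\Omega_m].
\]
By~\eqref{eq:phi}, we have $\langle z^{(n)},v^{(n)}\rangle=\sum_{k>n}(\eps_k'-\eps_k)\theta_k$ for $n\geq m$. In particular $y\in\mu+\Gamma$. If $y=\Omega_m$, Proposition~\ref{prop:zero} applies.

Otherwise, let $(\eps''_n)_{n>m}$ be the digits obtained by applying $f_{m+1},f_{m+2},\dots$ to $y$. Put $\tilde z^{(m)}=0$ and $\tilde z^{(n)}=\Phi_{\delta_n,\eps'_n-\eps''_n}(\tilde z^{(n-1)})$. Then $Q(\tilde z^{(n)})\leq0$ and $\langle\tilde z^{(n)},v^{(n)}\rangle=\sum_{k>n}(\eps_k'-\eps''_k)\theta_k$. If $y\sim\mu$, then Lemma~\ref{lem:contr}, applied from level $m$, gives $\eps''_k=\eps_k$ for large $k$. So $\tilde z^{(n)}=z^{(n)}$ for large $n$. This is impossible, since $Q=2$ on all states.
\end{proof}

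\section{Measuring the boundaries between components}\label{sec:bound}

The goal of this section is Proposition~\ref{prop:blocks}. It says that two tokens of the same block define a rotation which, at late levels, rarely changes the component of a point.

\subsection{Boundary measures and their recurrences}

Let $[x]$ be the class of $x$ for $\sim$, seen as a generator of the free abelian group on all classes. For a function $\varphi$ from $\R$ to this group, $|\varphi|$ is the measure of $\{\varphi\neq0\}$. All sets that occur are Borel, because $\sim$ is a Borel relation.

Fix a level $n$, which we drop from the notation for $\Omega_n$, $v^{(n)}$ and $\ell^{(n)}$. For $i\neq j$, let
\[
\partial_{ij}(x)=[x+\ell_i]-[x+\ell_j]\quad\text{if }0\leq x<\min(v_i,v_j),
\]
and $\partial_{ij}(x)=0$ otherwise. Put $\lambda_{ij}=\Omega-\ell_i-\ell_j$. If $\lambda_{ij}\leq x<\min(v_i,v_j)$, both $x+\ell_i$ and $x+\ell_j$ are adjacent in $G_n$ to $x-\lambda_{ij}$. So $\partial_{ij}$ is supported in $[0,\lambda_{ij})$. For $i,j\neq h$ we define
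\[
\beta_{ij}=|\partial_{ij}|,\qquad\gamma^h_{ij}=|\partial_{ih}-\partial_{jh}|.
\]
Clearly $\gamma^h$ is a pseudometric on $\A\setminus\{h\}$, bounded by $v_h$. When the level matters, we write $\beta_{ij}(n)$, $\gamma^h_{ij}(n)$, and so on.

\begin{lemm}\label{lem:static}
Let $h,i,j$ be distinct.
\begin{enumerate}
\item The set of $\xi\in[0,v_h)$ with $\xi\not\sim(\xi+\ell_i-\ell_j\bmod v_h)$ has measure $\gamma^h_{ij}$.
\item If $\ell_h>\max(\ell_i,\ell_j)$, put $\kappa_{hij}=|\partial_{ij}\mathbf 1_{[v_h,\infty)}|$, and extend this definition symmetrically in the three indices. Then $\gamma^h_{ij}=\beta_{ij}-\kappa_{hij}$ if $\ell_h>\max(\ell_i,\ell_j)$, and $\gamma^h_{ij}=\beta_{ij}+\kappa_{hij}$ otherwise.
\end{enumerate}
\end{lemm}

\begin{proof}
For $x\in[0,v_h)$ we have
\[
[x+\ell_j\bmod v_h]-[x+\ell_h]=\partial_{jh}(x).
\]
Indeed, if $x<\lambda_{jh}=v_h-\ell_j$, this is the definition. Otherwise the residue is $x-\lambda_{jh}$, which is adjacent to $x+\ell_h$, and both sides vanish. Subtracting this identity from the one for $i$ gives the first claim.

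The numbers $\ell_j$ are distinct, by Lemma~\ref{lem:Q}. If $\ell_h$ is the largest of the three, then $v_h$ is the smallest, and
\begin{equation}\label{eq:triangle}
\partial_{ih}-\partial_{jh}=\partial_{ij}\mathbf 1_{[0,v_h)} .
\end{equation}
So $\gamma^h_{ij}=\beta_{ij}-\kappa_{hij}$. Moreover $\partial_{hi}-\partial_{ji}=\partial_{hj}+\partial_{ij}\mathbf 1_{[v_h,\infty)}$, where the last two functions have disjoint supports. So $\gamma^i_{hj}=\beta_{hj}+\kappa_{hij}$, and likewise with $i$ and $j$ exchanged.
\end{proof}

\begin{lemm}\label{lem:dynamic}
Let $b=\delta_n$. Unprimed quantities refer to level $n-1$ and primed ones to level $n$. For distinct letters $h,i,j$ other than $b$,
\begin{gather}
\beta_{bj}=\beta'_{bj},\qquad\gamma^b_{ij}=\gamma'^{\,b}_{ij},\qquad
\beta_{ij}=\gamma^b_{ij}+\beta'_{ij},\qquad\kappa_{bij}=\beta'_{ij},\label{eq:a}\\
\gamma^h_{ij}=\gamma'^{\,b}_{ij}+\gamma'^{\,h}_{ij},\qquad
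\gamma^h_{bj}=\gamma'^{\,b}_{hj}+\gamma'^{\,h}_{bj}-D_{hj}(n),\label{eq:b}
\end{gather}
each formula being asserted whenever the letters it involves exist. Here $D_{hj}(n)=2\kappa'_{bhj}$ if $\ell'_j>\max(\ell'_b,\ell'_h)$, and $D_{hj}(n)=0$ otherwise.
\end{lemm}

\begin{proof}
Put $\theta=\theta_n=v_b$. Since $\lambda_{bj}=\lambda'_{bj}$ and $x+\ell_b\sim x+\ell_b-\theta$ for $x\in[0,\lambda_{bj})$, we have $\partial_{bj}=\partial'_{bj}$. Since $\lambda_{ij}=\lambda'_{ij}+\theta$, we have in the same way $\partial_{ij}(x)=\partial'_{ij}(x-\theta)$ for $x\geq\theta$. As $\ell_b$ is the largest coordinate of $\ell$, formula~\eqref{eq:triangle} gives
\[
\partial_{ij}(x)=(\partial'_{ib}-\partial'_{jb})(x)+\partial'_{ij}(x-\theta).
\]
The first term is supported in $[0,\theta)$ and the second in $[\theta,\infty)$. This proves~\eqref{eq:a}. Applied to $\partial_{ih}-\partial_{jh}$, it proves the first formula of~\eqref{eq:b}.

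By Lemma~\ref{lem:static} and~\eqref{eq:a}, $\gamma^h_{bj}=\beta_{bj}+\kappa_{bhj}=\beta'_{bj}+\beta'_{hj}$. By Lemma~\ref{lem:static} at level $n$,
\[
\gamma'^{\,b}_{hj}+\gamma'^{\,h}_{bj}=\beta'_{hj}+\beta'_{bj}\pm\kappa'_{bhj}\pm\kappa'_{bhj}.
\]
Both signs are positive if $\ell_j'$ is the largest of $\ell'_b,\ell'_h,\ell'_j$, and they are opposite otherwise.
\end{proof}

By~\eqref{eq:a}, $\gamma^{b_r}(n)$ is constant for $n_{r-1}\leq n\leq n_r$. We define a pseudometric on $\A\setminus\{b_r\}$, with values in $[0,1]$, by
\[
g_r(i,j)=\gamma^{b_r}_{ij}(n_r)/t_r .
\]

\subsection{A monotone quantity}

Define weights by $H_j(0)=1$, $H_{\delta_n}(n)=\sum_jH_j(n-1)$, and $H_j(n)=H_j(n-1)$ for $j\neq\delta_n$. Consider the measure with density $\sum_jH_j(n)\mathbf 1_{[0,v_j^{(n)})}$. The map $f_n$ sends the measure of level $n-1$ to that of level $n$. In particular $\sum_jH_j(n)v_j^{(n)}=\|v\|_1$. At level $n_r$ the largest weight is $H_{b_r}$, and therefore
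\begin{equation}\label{eq:H}
\frac{\Omega}{W_r}\leq H_{b_r}(n_r)\leq\frac{\|v\|_1}{t_r}.
\end{equation}

\begin{lemm}\label{lem:energy}
We have
\begin{equation}\label{eq:sum}
\sum_{q\geq2}\ \sum_{h\neq b_{q-1},b_q}H_h(n_{q-1})\,k_qt_q\,g_q(b_{q-1},h)<\infty .
\end{equation}
\end{lemm}

\begin{proof}
Let
\[
E_n=\sum_hH_h(n)\sum_{\substack{i<j\\ i,j\neq h}}\gamma^h_{ij}(n).
\]
Then $0\leq E_n\leq d^2\|v\|_1$. Summing~\eqref{eq:b} over all pairs, and using the recurrence for $H$, we obtain
\[
E_n-E_{n-1}=\sum_{h\neq\delta_n}H_h(n-1)\sum_{j\neq h,\delta_n}D_{hj}(n)\geq0 .
\]

Fix $q$. Put $b=b_{q-1}$, $e=b_q$, $n=n_{q-1}$ and $n'=n_q$. Let $h\neq b,e$ and $\gamma=t_qg_q(b,h)$. At level $n$ the largest coordinate of $\ell$ is $\ell_e$. So~\eqref{eq:a} gives
\[
\tfrac12D_{he}(n)=\kappa_{ebh}(n)=\beta_{bh}(n+1)=(k_q-1)\gamma+\beta_{bh}(n').
\]
At level $n'$, Lemma~\ref{lem:static} shows that $\gamma\leq\beta_{bh}(n')$ if $\ell_e$ is the largest of $\ell_e,\ell_b,\ell_h$. Otherwise $\gamma=\beta_{bh}(n')+\kappa_{ebh}(n')$, and then $2\kappa_{ebh}(n')=D_{hb}(n')+D_{bh}(n')$. In both cases,
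\[
2k_q\gamma\leq D_{he}(n)+D_{hb}(n')+D_{bh}(n').
\]
We have $H_h(n-1)=H_h(n)=H_h(n'-1)\leq H_b(n'-1)$. Multiplying by $H_h(n)$ and summing over $h$, we see that twice the $q$th term of~\eqref{eq:sum} is at most $(E_n-E_{n-1})+(E_{n'}-E_{n'-1})$. These increments are summable.
\end{proof}

\subsection{Convergence along tokens}

Let $r^+$ be the first index after $r$ with $b_{r^+}=b_r$. Following the coordinate of index $b_r$ through the algorithm gives $t_r=\sum_{r<q<r^+}k_qt_q+t_{r^+}$. So the numbers
\[
p_{r,q}=k_qt_q/t_r\quad(r<q<r^+),\qquad p_{r,r^+}=t_{r^+}/t_r
\]
are the transition probabilities of a strictly increasing Markov chain on the positive integers. Let $\sigma_{r,q}$ be the permutation of $\A$ that exchanges $b_r$ and $b_q$; it is the identity if $q=r^+$. Apply~\eqref{eq:b} with $h=b_r$ at all the steps between the runs $r$ and $r^+$, and drop the terms $D_{hj}\geq0$. We get
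\begin{equation}\label{eq:sub}
g_r(i,j)\leq\sum_qp_{r,q}\,g_q(\sigma_{r,q}i,\sigma_{r,q}j).
\end{equation}

\begin{lemm}\label{lem:chain}
Let $(\varphi_r)$ be a bounded real sequence with $\varphi_r\leq\sum_qp_{r,q}\varphi_q+\alpha_r$, where $\alpha_r\geq0$ and $\sum\alpha_r<\infty$. Then $(\varphi_r)$ converges.
\end{lemm}

\begin{proof}
We first show that the chain started at $r$ visits any given $q>r$ with probability at least $1/3$. Consider its jump from a state $r'<q$ to a state $\geq q$. If $(r')^+=q$, it lands on $q$. Otherwise it lands on $q$ with conditional probability $k_qt_q/v^{(n_{q-1})}_{b_{r'}}\geq k_qt_q/W_{q-1}\geq1/3$, by~\eqref{eq:runs}.

The sequence $\psi_r=\varphi_r-\sum_{r'\geq r}\alpha_{r'}$ satisfies $\psi_r\leq\sum_qp_{r,q}\psi_q$. Iterating this inequality gives $\psi_r\leq\bar\psi:=\limsup\psi_q$ for all $r$. Stopping the chain when it first reaches a state $\geq q$ gives $\psi_r\leq\frac13\psi_q+\frac23\bar\psi$ for all $q>r$. Hence $\liminf\psi_q\geq3\psi_r-2\bar\psi$, and $\psi_r$ can be taken arbitrarily close to $\bar\psi$.
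\end{proof}

\begin{prop}\label{prop:blocks}
If the tokens $\tau,\tau'$ belong to the same block, then $g_r(\pi_r\tau,\pi_r\tau')\to0$.
\end{prop}

\begin{proof}
We first show that $\varphi_r=g_r(\pi_r\tau,\pi_r\tau')$ converges for any two tokens. For $r<q\leq r^+$, let $S=\{b_r,\dots,b_q\}$ and
\[
\Lambda_{r,q}=\sum_{h\in S\setminus\{b_{q-1},b_q\}}g_q(b_{q-1},h).
\]
The $g_q$-diameter of $S\setminus\{b_q\}$ is at most $\Lambda_{r,q}$. If $\pi_r\tau\notin S$, then $\sigma_{r,q}\pi_r\tau=\pi_q\tau$. Otherwise, both of these letters lie in $S\setminus\{b_q\}$. The same holds for $\tau'$. So~\eqref{eq:sub} gives the inequality of Lemma~\ref{lem:chain}, with $\alpha_r=2\sum_qp_{r,q}\Lambda_{r,q}$.

To sum the $\alpha_r$, fix $q$ and $h\neq b_{q-1},b_q$. The letter $h$ contributes to $\Lambda_{r,q}$ only if $r\leq r'$, where $r'$ is the last run of $h$ before $q$. By~\eqref{eq:runs} and~\eqref{eq:H},
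\[
\sum_{r\leq r'}p_{r,q}\leq k_qt_q\sum_{r\leq r'}\frac2{W_r}\leq\frac{6k_qt_q}{W_{r'}}\leq\frac6\Omega\,k_qt_q\,H_h(n_{q-1}).
\]
Thus $\sum\alpha_r<\infty$ by Lemma~\ref{lem:energy}. The limits of the $\varphi_r$ therefore exist, and they define a pseudometric $g_\infty$ on the tokens.

Suppose that $T_r\neq T_{r+1}$. After move $r+1$, these tokens lie on $b_{r-1}$ and $b_r$. The term of~\eqref{eq:sum} with $q=r+1$ and $h=b_{r-1}$ has coefficient
\[
H_h(n_r)\,k_{r+1}t_{r+1}\geq\frac{\Omega}{W_{r-1}}\cdot\frac{W_r}3\geq\frac{\Omega}{3(k_r+1)}\geq\frac{\Omega}{6k_r}.
\]
Hence $\sum_rg_{r+1}(\pi_{r+1}T_r,\pi_{r+1}T_{r+1})/k_r<\infty$. So $g_\infty$ vanishes on every edge of the graph of Definition~\ref{def:nu}, and therefore on every block.
\end{proof}

\section{Connectedness at the critical thickness}\label{sec:main}

\subsection{Technical lemmas}

We write $\nu=\nu(v)$ and give $X$ its normalized Lebesgue measure. For $a\in\Z^{d-1}$, let
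\[
w_a=a-\frac{\langle a,v\rangle}{v_d}\,e_d .
\]
These vectors span $v^\perp$. The vector $z^{(0)}(x,\rho_ax)$ lies in $a+\Z e_d$, and its mean is orthogonal to $v$ because $\rho_a$ preserves the measure. So this mean is $w_a$. For the same reason, $\eps_n(\rho_ax)-\eps_n(x)$ has mean zero. By~\eqref{eq:rec},
\begin{equation}\label{eq:average}
\int_Xz^{(n)}(x,\rho_ax)\,dx=w_a^{(n)}\qquad\text{for all }n.
\end{equation}

\begin{lemm}\label{lem:one}
If $\nu=1$, then $x\sim\rho_ax$ for almost every $x\in X$ and all $a\in\Z^{d-1}$.
\end{lemm}

\begin{proof}
By Proposition~\ref{prop:blocks}, $\max g_r\to0$. Iterating~\eqref{eq:sub} then gives $g_r=0$ for all $r$. By~\eqref{eq:a}, $\beta_{ij}(n)$ does not depend on $n$. Since $\beta_{ij}(n)\leq\Omega_n\to0$, we get $\beta_{ij}(0)=0$.

It suffices to treat $a=e_j$. Let $y=\rho_{e_j}x$. If $x+v_j<\Omega$, then $x\sim x+v_j\sim y$. Otherwise $x=\xi+\ell^{(0)}_j$ and $y=\xi+\ell^{(0)}_d$, with $0\leq\xi<\lambda_{jd}$. Then $[x]-[y]=\partial_{jd}(\xi)$, which vanishes almost everywhere.
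\end{proof}

In the rest of this subsection, $\nu\geq2$. Let $\Sw$ be the set of $r\geq2$ such that $T_r$ and $T_{r+1}$ lie in different blocks. It is infinite, since every token moves infinitely often. By the definition of blocks,
\begin{equation}\label{eq:switch}
\sum_{r\in\Sw}\frac1{k_r}<\infty .
\end{equation}

Let $(z^{(n)})$ be a sequence of vectors in which step $n$ changes only the coordinate of index $\delta_n$. We define its \emph{block sums} $C_r\in\R^\nu$, indexed by the blocks $B$, and their total $U_r$:
\[
(C_r)_B=\sum_{\tau\in B}z^{(n_r)}_{\pi_r\tau},\qquad U_r=\sum_{j\neq b_r}z_j^{(n_r)} .
\]
One may replace $n_r$ with $n_{r-1}$ in these formulas. Let $r<r'$ be consecutive in $\Sw$. Then $T_{r+1},\dots,T_{r'}$ lie in one block. The other tokens do not move during these runs, and the coordinates under them do not change. So $C_{r'}-C_r$ has at most one nonzero entry, and
\begin{equation}\label{eq:jump}
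\|C_{r'}-C_r\|_\infty=|U_{r'}-U_r| .
\end{equation}
At level $m=n_{r-1}$, with $b=b_r$ and $z=z^{(m)}$, we have
\begin{equation}\label{eq:U}
\langle z,v^{(m)}\rangle-U_rW_{r-1}=z_bt_r-\sum_{j\neq b}z_j\ell_j^{(m)} .
\end{equation}
The right-hand side has modulus at most $2t_r\|z\|_\infty$, since $\sum_{j\neq b}\ell^{(m)}_j=t_r$. Let $V\subset\R^\nu$ be the space of vectors with zero sum. It has dimension $\nu-1$.

\begin{lemm}\label{lem:linear}
For $w\in v^\perp$, the block sums of $(w^{(n)})$ converge along $\Sw$ to some $L(w)\in V$. The linear map $L:v^\perp\to V$ is onto.
\end{lemm}

\begin{proof}
By~\eqref{eq:U}, $|U_r|\leq2\|w^{(n_{r-1})}\|_\infty/k_r$. By~\eqref{eq:switch}, \eqref{eq:jump} and Lemma~\ref{lem:Q}, the limit exists and lies in $V$, and for $r\in\Sw$,
\[
\|L(w)-C_r\|_\infty\leq4\,\|w^{(n_{r-1})}\|_\infty\sum_{r'\in\Sw,\ r'\geq r}\frac1{k_{r'}} .
\]
Fix $r\in\Sw$ such that the last sum is at most $1/8$, and let $c\in V$. Define a vector $z$ as follows. For each block $B$, put $c_B$ at the position $\pi_r\tau$ of one token $\tau\in B$, and put $0$ under the other tokens. Then set $z_{b_r}=\sum_{j\neq b_r}z_j\ell_j^{(n_{r-1})}/t_r$. We have $\|z\|_\infty=\|c\|_\infty$, and $z$ is orthogonal to $v^{(n_{r-1})}$ by~\eqref{eq:U}. So $z=w^{(n_{r-1})}$ for some $w\in v^\perp$, and $\|L(w)-c\|_\infty\leq\frac12\|c\|_\infty$. Repeating this with the remainder shows that the image of $L$ is dense in $V$, hence equal to $V$.
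\end{proof}

\begin{lemm}\label{lem:cocycle}
For almost every $x\in X$ and all $a\in\Z^{d-1}$, the block sums of $(z^{(n)}(x,\rho_ax))$ are eventually constant along $\Sw$, with a value $C(x,a)\in V\cap\Z^\nu$. Moreover:
\begin{enumerate}
\item $C(x,a+a')=C(x,a)+C(\rho_ax,a')$ and $\|C(x,a)\|_\infty\leq d\|a\|_1$;
\item $\int_XC(x,a)\,dx=L(w_a)$;
\item $\rho_ax\sim\rho_{a'}x$ if and only if $C(x,a)=C(x,a')$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $a$, let $x$ be uniform in $X$, and put $y=\rho_ax$. By Lemma~\ref{lem:bounded}, there is a constant $K$ with $\|z^{(n)}\|_\infty\leq K$ for all $x$ and $n$. Both $x$ and $y$ are uniform. By the description of the weights and~\eqref{eq:H}, the laws of $x_{n_r}$ and $y_{n_r}$ have densities at most $\sum_jH_j(n_r)/v_d=O(1/t_r)$.

Suppose that the integer $U_r$ is nonzero, and let $m=n_{r-1}$. By~\eqref{eq:U}, $|y_m-x_m|\geq W_{r-1}-2Kt_r$. So one of $x_m,y_m$ is less than $2Kt_r$. This has probability $O(t_r/t_{r-1})=O(1/k_r)$. By~\eqref{eq:switch} and the Borel--Cantelli lemma, almost surely $U_r=0$ for all large $r\in\Sw$. Then~\eqref{eq:jump} shows that $C(x,a)$ exists.

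The cocycle identity follows from $z^{(n)}(x,y)+z^{(n)}(y,y')=z^{(n)}(x,y')$. The bound holds for $a=\pm e_j$ by Lemma~\ref{lem:bounded}, and in general by this identity. The second claim follows from~\eqref{eq:average} by dominated convergence.

For the third claim, we may assume $a'=0$. If $x\sim y$, then $z^{(n)}=0$ eventually, so $C(x,a)=0$. For the converse, it suffices to show that the event $\{C_r=0,\ x\not\sim y\}$ has probability tending to $0$.

Let $\bar x,\bar y\in[0,t_r)$ be the residues of $x_{n_r},y_{n_r}$ modulo $t_r=v^{(n_r)}_{b_r}$. Then $\bar x\sim x$ and $\bar y\sim y$. Since $W_r<2t_r$, the law of $\bar x$ has density $O(1/t_r)$. If $C_r=0$, then $U_r=0$, and at level $n_r$,
\[
\bar y-\bar x\equiv-\sum_{j\neq b_r}z_j\ell_j\pmod{t_r}.
\]
As all block sums vanish, the right-hand side is a sum of at most $dK$ differences $\ell_i-\ell_j$, where $i$ and $j$ carry tokens of the same block. By Lemma~\ref{lem:static} and Proposition~\ref{prop:blocks}, the rotation by such a difference changes the component only on a subset of $[0,t_r)$ of measure $o(t_r)$. Rotations preserve the measure, so the same is true of a composition of at most $dK$ of them. There are at most $(2K+1)^d$ possible vectors $z$. Hence the event forces $\bar x$ into a set of measure $o(t_r)$, and its probability is $o(1)$.
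\end{proof}

\begin{lemm}\label{lem:count}
For almost every $x$, the number of values taken by $C(x,a)$ for $\|a\|_\infty\leq R$ is $\Theta(R^{\nu-1})$ as $R\to\infty$.
\end{lemm}

\begin{proof}
The upper bound holds because the values are lattice points of $V$ of norm $O(R)$.

By Lemma~\ref{lem:linear}, $a\mapsto L(w_a)$ extends to a surjective linear map $\bar C:\R^{d-1}\to V$. For $a\neq0$ the rotation $\rho_a$ is irrational. So Birkhoff's theorem gives $C(x,ka)/k\to\bar C(a)$ as $k\to\infty$, for almost every $x$ and all $a$. For any $\epsilon>0$, there is a finite set of lattice vectors such that every large $a$ is within $\epsilon\|a\|$ of a positive integer multiple of one of them. Since $C(x,\cdot)$ is Lipschitz, it follows that
\[
C(x,a)=\bar C(a)+o(\|a\|).
\]

Choose a coordinate subspace $\R^{\nu-1}$ on which $\bar C$ is an isomorphism onto $V$. Extend $\bar C^{-1}C(x,\cdot)$ from $\Z^{\nu-1}$ to a Lipschitz map $\varphi:\R^{\nu-1}\to\R^{\nu-1}$, by multilinear interpolation on unit cubes. For large integers $R$, we have $\|\varphi(a)-a\|_\infty\leq R/2$ on $[-R,R]^{\nu-1}$. If $\|c\|_\infty\leq R/2$, the map $a\mapsto c+a-\varphi(a)$ sends this cube into itself. By Brouwer's theorem, $\varphi(a)=c$ for some $a$ in the cube. So every point of $[-R/2,R/2]^{\nu-1}$ is within bounded distance of the value of $\varphi$ at a lattice point of the cube. This gives the lower bound.
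\end{proof}

\subsection{Critical connectedness}

Together with Proposition~\ref{prop:red}, the following theorem decides critical connectedness for all normal vectors and all intercepts.

\begin{theo}\label{thm:main}
Let $d\geq3$ and $v\in\F_d$.
\begin{enumerate}
\item The following conditions are equivalent:
\begin{enumerate}
\item $\Pl(v,\mu)$ is connected for almost every $\mu$;
\item $\Pl(v,\mu)$ has finitely many components for a set of $\mu$ of positive measure;
\item the fully subtractive algorithm converges strongly at $v$;
\item $\nu(v)=1$.
\end{enumerate}
\item For almost every $\mu$, the number of components of $\Pl(v,\mu)$ that meet $[-R,R]^d$ is $\Theta(R^{\nu(v)-1})$ as $R\to\infty$. Each exponent $0,1,\dots,d-2$ occurs for some $v$.
\item For every $\mu\in[0,\Omega)$, the hyperplane $\Pl(v,\mu)$ is connected if and only if no tail of the sequence $(\delta_n,\eps_n(\mu))$ labels an infinite path of $\mathcal B_d$. The intercepts for which it is connected form a residual subset of $\R$ containing $\Gamma$.
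\end{enumerate}
\end{theo}

\begin{proof}
The third statement is Propositions~\ref{prop:zero} and~\ref{prop:auto}.

Suppose that $\nu(v)=1$. By Lemma~\ref{lem:one} and~\eqref{eq:naive}, $\Pl(v,\mu)$ is connected for almost every $\mu$. This gives (a), (b) and the count in the second statement. Moreover, for each $a$, the vectors $z^{(n)}(x,\rho_ax)$ are uniformly bounded and almost surely vanish for large $n$. By~\eqref{eq:average}, $w_a^{(n)}\to0$. Since the $w_a$ span $v^\perp$, (c) holds.

Suppose that $\nu(v)\geq2$. By Lemma~\ref{lem:linear}, $L(w)\neq0$ for some $w\in v^\perp$. Then $w^{(n)}$ does not tend to $0$, and (c) fails. Let $x=\mu\bmod v_d$. A point $(a,p_d)$ of $\Pl(v,\mu)$ is connected to the point of height $\rho_ax$. The latter has the same first $d-1$ coordinates, and its last coordinate is $O(\|a\|+1)$. By Lemmas~\ref{lem:cocycle} and~\ref{lem:count}, the number of components that meet $[-R,R]^d$ is therefore $\Theta(R^{\nu(v)-1})$ for almost every $\mu$. In particular (a) and (b) fail.

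All exponents occur by Example~\ref{ex:nu}.
\end{proof}

\begin{coro}
Let $v\in\F_3$. If
\[
\sum_{r\,:\,b_{r-1}\neq b_{r+1}}\frac1{k_r}=\infty,
\]
then the critical plane is $2$-connected for almost every intercept. Otherwise, for almost every intercept, it has infinitely many components, of which $\Theta(R)$ meet $[-R,R]^3$.
\end{coro}

\begin{proof}
There are two tokens, and $T_r\neq T_{r+1}$ exactly when $b_{r-1}\neq b_{r+1}$.
\end{proof}

For instance, take the sequence $1^{k_1}2^{k_2}3^{k_3}1^{k_4}\cdots$. If $k_r=r$, the critical plane is connected for almost every intercept. If $k_r=r^2$, it is connected for $\mu=0$ and for a residual set of intercepts, but this set has measure zero.

\end{document}
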